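\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2.\par}

\begin{document}
\title{Right angles and approximate rectangles in Katz--Tao sets}
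\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a discretised Pach--Sharir theorem with the sharp exponent. Once each point of an $s$-dimensional Katz--Tao set discards boundedly many short arcs of directions, at most $\de^{-\max\{2s,3s-1\}-\eta}$ approximate right angles remain. The statement is false if nothing is discarded. The method proves the separated fourth energy conjecture of Demeter and O'Regan for Cartesian products, and a $k$-linear form of it for arbitrary sets, with an error $O(1/k)$ in the exponent. For four arbitrary separated one-dimensional sets it lowers the exponent for approximate rectangles from $7/3$ to $11/5$. No bound for right angles alone can go below $7/3$.
\end{abstract}
\maketitle

\section{Introduction}
A theorem of Pach and Sharir \cite{PS} says that $N$ points in the plane span $O(N^2\log N)$ right angles, and hence $O(N^2\log N)$ rectangles. Rectangles are the additive quadruples of the paraboloid, so this also bounds the additive energy of finite subsets of that surface \cite{BD}. In Fourier analysis one needs to count quadruples which are additive only up to an error $\de$, and there the picture is much less complete.

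A $\de$-separated set $S$ is a \emph{$(\de,s,C)$-KT set} if every ball of radius $r\geq\de$ contains at most $C(r/\de)^s$ of its points. We drop $C$ when $C\sim1$. Unless stated otherwise, planar sets lie in $[0,1)^2$. Throughout the paper $0<s\leq2$ and
\[
t=\min\{s,1\},\qquad a(s)=3s-t=\max\{2s,3s-1\}.
\]
Following \cite{DO26}, let $\cR(S_1,S_2,S_3,S_4)$ be the set of \emph{$\de$-approximate rectangles}, that is, of $(p_1,p_2,p_3,p_4)\in S_1\times S_2\times S_3\times S_4$ with
\[
|p_1-p_2+p_3-p_4|=O(\de),\qquad |(p_2-p_1)\cdot(p_4-p_1)|=O(\de).
\]
The following is the planar form of \cite[Conjecture 6.1]{DO26}.

\begin{conj}[Demeter--O'Regan]\label{conj.main}
Let $S_1,\dots,S_4$ be $(\de,s)$-KT sets at mutual distances at least $c>0$. For every $\eta>0$,
\begin{equation}\label{eq.conj}
|\cR(S_1,S_2,S_3,S_4)|\lesssim_{\eta,c}\de^{-a(s)-\eta}.
\end{equation}
\end{conj}

Grids show that $a(s)$ would be optimal. Demeter and O'Regan obtain the exponent $s(10-3\sigma)/(4-\sigma)$, where $\sigma=\min\{s,2-s\}$. At $s=1$ this is $7/3$, against the conjectured $2$. They also show that decoupling gives $5s/2$, and they note that the conjecture holds for $s\geq3/2$. The companion conjecture on the sixth energy of the parabola has since been proved by Zhao and Zhao \cite{ZZ}.

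We do not prove Conjecture \ref{conj.main} in full. We reach the conjectured exponent for arbitrary sets outside boundedly many directions, and for Cartesian products without any exception. In the general case $s=1$ we close two fifths of the gap.

\subsection{Incidence theorems}
Directions are elements of $\R/\pi\Z$, and $\dir(p,q)$ is the direction of the line through $p\neq q$. A \emph{$\de$-right angle} is a triple $(p,q,q')$ with $q,q'\neq p$ and $|(q-p)\cdot(q'-p)|=O(\de)$.

\begin{theorem}\label{thm.ps}
Let $\eta,\kappa>0$, let $\de$ be small enough, and let $S$ be a $(\de,s)$-KT set. One can assign to each $p\in S$ a union $\Theta(p)$ of at most $16/\eta$ arcs of length at most $\kappa$, so that the number of $\de$-right angles $(p,q,q')\in S^3$ with
\[
\dir(p,q)\notin\Theta(p)\cup\Theta(q),\qquad \dir(p,q')\notin\Theta(p)\cup\Theta(q')
\]
is at most $\de^{-a(s)-\eta}$.
\end{theorem}

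The exponent is sharp for every $s$. The exceptional directions are necessary: in Section \ref{sect.ex} we construct three separated $(\de,1)$-KT sets spanning $\gtrsim\de^{-7/3}$ $\de$-right angles.

Theorem \ref{thm.ps} comes from an estimate involving a directional version of the rectangular Katz--Tao condition of \cite{DO25}.

\begin{definition}
Let $X$ be a $(\de,s)$-KT set and $E$ a set of directions. We write $C_X(E)$ for the least $C\geq1$ such that
\[
|X\cap R|\leq C(\sqrt{rw}/\de)^s
\]
for all rectangles $R$ with sides $\de\leq r\leq w$ whose side of length $w$ has direction in $E$.
\end{definition}

\begin{proposition}\label{prop.right}
Let $X,Y,Z$ be $(\de,s)$-KT sets and let $E,E'$ be sets of directions. For every $\e>0$, the number of $\de$-right angles $(p,q,q')\in X\times Y\times Z$ with $\dir(p,q)\in E$ and $\dir(p,q')\in E'$ is
\[
\lesssim_\e\de^{-a(s)-\e}\bigl(C_X(E)C_X(E')\bigr)^{1/3}\bigl(C_Y(E)C_Z(E')\bigr)^{2/3}.
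\]
\end{proposition}

\subsection{Approximate rectangles}
\begin{theorem}\label{thm.rect}
Let $S_1,\dots,S_4$ be $(\de,s)$-KT sets at mutual distances at least $c>0$. For every $\eta>0$,
\[
|\cR(S_1,S_2,S_3,S_4)|\lesssim_{\eta,c}\de^{-a(s)-t/5-\eta}.
\]
For $s\leq1$ the right-hand side is $\de^{-11s/5-\eta}$.
\end{theorem}

In the range $s\leq1$ the exponent of \cite{DO26} lies between $7s/3$ and $5s/2$. At $s=1$, Theorem \ref{thm.rect} and the example just mentioned show that separated sets can span more right angles than they can span rectangles, by a power of $\de^{-1}$. In the exact problem both exponents equal $2$.

\begin{theorem}\label{thm.prod}
The estimate \eqref{eq.conj} holds, for every $0<s\leq2$, if each $S_i$ in Conjecture \ref{conj.main} is contained in a set of one of the following two kinds:
\begin{enumerate}[(i)]
\item a Cartesian product $A\times B$ which is a $(\de,s)$-KT set;
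\item a quasi-product $\bigcup_{x\in A}\{x\}\times B_x$, where $A$ is $(\de,s_1)$-KT, each $B_x$ is $(\de,s_2)$-KT, $s_1+s_2=s$ and $s_1\leq s_2$.
\end{enumerate}
\end{theorem}

The grids and the train tracks of \cite[Section 6]{DO26} are Cartesian products. The grids show that Theorem \ref{thm.prod} is sharp. The train tracks show that for $s<4/3$ it fails without the separation.

\subsection{Energy estimates on the paraboloid}
Let $\Phi(p)=(p,|p|^2)$. If $p_1-p_2+p_3-p_4=O(\de)$, then
\[
|p_1|^2-|p_2|^2+|p_3|^2-|p_4|^2=2(p_2-p_1)\cdot(p_4-p_1)+O(\de).
\]
So approximate rectangles are the solutions of
\begin{equation}\label{eq.lift}
|\Phi(p_1)-\Phi(p_2)+\Phi(p_3)-\Phi(p_4)|=O(\de),
\end{equation}
and the last two theorems bound the separated fourth energy of subsets of the paraboloid. With more than four sets, the conjectured exponent is attained in the limit, and no product structure is needed.

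\begin{theorem}\label{thm.k}
Let $k\geq4$ and let $S_1,\dots,S_k$ be $(\de,s)$-KT sets. Suppose that every triangle with vertices in three different $S_i$ has area at least $c>0$. Let $F_i(x)=\sum_{p\in S_i}b_pe^{2\pi\mathrm{i}x\cdot\Phi(p)}$ with $|b_p|\leq1$. For every $\eta>0$,
\[
\de^3\int_{|x|\leq1/\de}\prod_{i=1}^k|F_i|^{4/k}\lesssim_{\eta,c,k}\de^{-a(s)-\frac{s}{k-1}-\eta}.
\]
\end{theorem}

\subsection{Projection theorems}
All of the above rests on an $L^2$ estimate for radial projections.

\begin{proposition}\label{prop.radial}
Let $X,Y$ be $(\de,s)$-KT sets and $E$ a set of directions. Let $\de\leq\rho\leq4$ and $\de/\rho\lesssim\De\leq1$. Partition $\R/\pi\Z$ into arcs $I$ with lengths in $[\De/2,\De]$, and put
\[
n(p,I)=|\{q\in Y:\rho/2<|q-p|\leq\rho,\ \dir(p,q)\in I\cap E\}|.
\]
Then, for every $\e>0$,
\[
\sum_{p\in X}\sum_In(p,I)^2\lesssim_\e\de^{-s-\e}(\rho/\de)^{2s}\De^t\,C_X(E)^{2/3}C_Y(E)^{4/3}.
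\]
\end{proposition}

The factor $\De^t$ is the one in the thin tubes theorems of Orponen, Shmerkin and Wang \cite{OSW}. Those theorems control most pairs $(p,q)$. A count of right angles may be dominated by a very sparse set of pairs, which is why we need a second moment.

The one deep input is the two-ends Furstenberg estimate of Wang and Wu \cite{WW}, which rests on the work of Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}. We use it through the rescaling argument of \cite{DO25}. The use of transverse directions to control rectangular Katz--Tao constants comes from \cite{DO26}. The new ingredients are Proposition \ref{prop.radial}, a decomposition under which the constants in all transverse directions share a single bound $\Gamma$, and a second count of rectangles which improves as $\Gamma$ grows.

\section{Preliminaries}
We write $|X|$ for the cardinality of a finite set. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ do not depend on $\de$. They may depend on $s$, $c$, $k$, $\e$ and the constants in the hypotheses. We write $A\les B$ if $A\lesssim_\e\de^{-\e}B$ for all $\e>0$. This always refers to $\de$, even when we work at another scale. For a set of directions $E$, let $E^\perp=E+\pi/2$.

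The $r$-neighbourhood of a line $\ell$ is $\ell^r$, and $\ell_{pq}$ is the line through $p$ and $q$. Lines meeting a fixed bounded region carry the usual metric, so that two lines at distance $r$ stay within $O(r)$ of each other in that region. A $\De$-separated family of lines passing within $O(\De)$ of a common point is \emph{$(\De,t,K)$-KT} if each arc of length $r\geq\De$ contains the directions of at most $K(r/\De)^t$ of them.

We use \cite[Theorem 1.5]{WW} in the dual form recorded in \cite[Theorem 2.4]{DO26}.

\begin{theorem}[Wang--Wu]\label{thm.ww}
Let $0<t\leq1$, $\e>0$ and $C,K\geq1$. Let $P$ be a $(\De,t,C)$-KT set in a bounded region and $\T$ a $\De$-separated family of lines. Suppose that each $p\in P$ has a $(\De,t,K)$-KT family $\T(p)\subset\T$ of at least $M$ lines passing within $O(\De)$ of $p$. Suppose also that each arc of length $r\geq\De$ contains the directions of at most $\De^{-\e^3}r^\e|\T(p)|$ lines of $\T(p)$. Then
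\[
|\T|\gtrsim_\e\De^{O(\e)}C^{-1}K^{-1/2}M^{3/2}\De^{t/2}|P|.
\]
\end{theorem}

The theorem remains true with any fixed constant in place of $\De^{-\e^3}$. This is immediate when $\De$ is small in terms of $\e$, and otherwise $M$ and $|P|$ are $O_\e(1)$.

Define the bilinear energy $\En(X,Y)=|\cR(X,X,Y,Y)|$. Write \eqref{eq.lift} as an approximate equality of two differences, or of two sums, and apply Cauchy--Schwarz over a grid of $\de$-cubes in $\R^3$. This gives
\begin{equation}\label{eq.cs}
|\cR(S_1,S_2,S_3,S_4)|^2\lesssim\min\bigl\{\En(S_1,S_2)\En(S_3,S_4),\ \En(S_1,S_3)\En(S_2,S_4)\bigr\}.
\end{equation}

\section{Proof of Propositions \ref{prop.radial} and \ref{prop.right}}
\noindent\textit{Proof outline.}
We first bound the number of rich lines with a Szemer\'edi--Trotter exponent, at the cost of the Katz--Tao constant of the directions through a point. We then view each line at the scale where it is heaviest. At that scale the constant is at most the ratio of the masses which the line receives from $X$ and from $Y$, and this is exactly the loss we can afford.

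\subsection{Rich lines}
In this subsection $\de\lesssim\De\leq1$. Point sets lie in a ball of diameter $1$ and have $O(\de^{-2})$ elements, but need not be $\De$-separated. Call $X$ \emph{$(\De,A,E)$-admissible} if
\[
|X\cap R|\leq A(rw)^{t/2}
\]
for all rectangles with sides $\De\leq r\leq w\leq1$ whose side of length $w$ has direction in $E$.

The next lemma follows the proof of \cite[Theorem 1.5]{DO25}; see also \cite[Theorem 4.4]{OWY} and \cite[Section 5]{DO26}. We give the argument because we need to know that it only involves rectangles parallel to the given lines.

\begin{lemma}\label{lem.rich}
Let $X$ be $(\De,A,E)$-admissible, let $K\geq1$, and let $C_0$ be a constant. Let $\T$ be a $\De$-separated family of lines with directions in $E$, such that $|X\cap\ell^{C_0\De}|\geq m>0$ for all $\ell\in\T$. Suppose that for each $p\in X$ the family $\T(p)=\{\ell\in\T:p\in\ell^{C_0\De}\}$ is $(\De,t,K)$-KT. Then
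\[
|\T|m^3\les KA^2|X|\De^t.
\]
\end{lemma}
\begin{proof}
Fix $\e>0$.

\step{1}{Two-ends reduction}
Since $\sum_p|\T(p)|\geq m|\T|$, there are $M\geq1$ and $X'\subset X$ with $|\T(p)|\sim M$ on $X'$ and
\begin{equation}\label{eq.inc}
M|X'|\ges m|\T|.
\end{equation}
For $p\in X'$, choose an arc $I$ of dyadic length $\rho\in[\De,1]$ maximising $\rho^{-\e}$ times the number of lines of $\T(p)$ with direction in $I$. Let $\T'(p)$ consist of these lines. Then $|\T'(p)|\gtrsim\de^\e M$, and an arc of length $r\geq\De$ contains a fraction $O((r/\rho)^\e)$ of their directions. By pigeonholing we may assume that $\rho$ is the same for all $p\in X'$, with \eqref{eq.inc} still valid.

Take a maximal $\rho$-separated subfamily of $\T$. Assign each $p\in X'$ to a line $\ell_0$ of this subfamily which is within $O(\rho)$ of all lines of $\T'(p)$. Let $X_{\ell_0}$ be the set of points assigned to $\ell_0$, and $\T_{\ell_0}$ the union of their families $\T'(p)$. Each line of $\T$ belongs to $O(1)$ of the $\T_{\ell_0}$.

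\step{2}{Rescaling}
Fix $\ell_0$, stretch the plane by $1/\rho$ in the direction normal to $\ell_0$, and put $\bar\De=\De/\rho$. The image of $X_{\ell_0}$ lies in a bounded region. The lines of $\T_{\ell_0}$ become $\gtrsim\bar\De$-separated. Each $\T'(p)$ becomes a $(\bar\De,t,O(K))$-KT family passing within $O(\bar\De)$ of the image of $p$, and an arc of length $r\geq\bar\De$ contains a fraction $O(r^\e)$ of its directions.

Choose $H$ so that the $\bar\De$-squares containing $\sim H$ image points account for $\ges|X_{\ell_0}|$ points. Selecting at most one image point from each of these squares, we get a $\bar\De$-separated set $P$ with $|P|\ges|X_{\ell_0}|/H$. A ball of radius $r\in[\bar\De,1]$ pulls back into $O(1)$ rectangles of dimensions $r\rho\times r$ parallel to $\ell_0$, and the direction of $\ell_0$ is in $E$. Hence $P$ is $(\bar\De,t,C)$-KT with
\[
C\sim A\rho^{t/2}\bar\De^t/H.
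\]
The case $r=\bar\De$ shows that $C\gtrsim1$. Theorem \ref{thm.ww} gives
\[
|\T_{\ell_0}|\gtrsim_\e\de^{O(\e)}C^{-1}K^{-1/2}M^{3/2}\bar\De^{t/2}|P|
\gtrsim_\e\de^{O(\e)}\frac{M^{3/2}|X_{\ell_0}|}{AK^{1/2}\De^{t/2}}.
\]

\step{3}{Summation}
Sum over $\ell_0$ and use \eqref{eq.inc}. As $\e$ is arbitrary, we get $Mm^2\les KA^2\De^t$. By \eqref{eq.inc} again, $m|\T|\les M|X|$. The lemma follows from these two inequalities.
\end{proof}

\begin{lemma}\label{lem.triples}
Let $X$ be $(\De,A,E)$-admissible and $Y$ be $(\De,B,E)$-admissible. Suppose that they lie in the same ball of diameter $1$ and that $\operatorname{dist}(X,Y)\gtrsim1$. Let $G$ be the set of $(p,q)\in X\times Y$ with $\dir(p,q)\in E$. Then
\[
\sum_{(p,q)\in G}|Y\cap\ell_{pq}^\De|\les\De^t(A^2|X|)^{1/3}(B^2|Y|)^{2/3}.
\]
\end{lemma}
\begin{proof}
Define measures by
\[
\mu(U)=\frac{|X\cap U|}{(A^2|X|)^{1/3}},\qquad\nu(U)=\frac{|Y\cap U|}{(B^2|Y|)^{1/3}}.
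\]
Let $h(p,q)$ be the maximum of $\rho^{-t}(\mu+\nu)(\ell_{pq}^\rho)$ over dyadic $\rho\in[\De,1]$. Since $\nu(\ell_{pq}^\De)\lesssim\De^th(p,q)$, it is enough to prove the symmetric estimate
\begin{equation}\label{eq.h}
\iint_Gh\,d\mu\,d\nu\les1.
\end{equation}

By pigeonholing we may restrict to the pairs for which the maximum is attained at a given $\rho$, with $(\mu+\nu)(\ell_{pq}^\rho)\sim m$ for a given $m$. By maximality, the line $\ell$ of any such pair satisfies
\begin{equation}\label{eq.growth}
(\mu+\nu)(\ell^r)\lesssim(r/\rho)^tm\qquad\text{for all }r\geq\rho.
\end{equation}
Take a maximal $\rho$-separated family among these lines. For a suitable constant $C_0\geq1$, each of our pairs lies in $\ell^{C_0\rho}$ for some $\ell$ in the family. Split the family into $\les1$ subfamilies $\T$ on which $\mu(\ell^{C_0\rho})\sim m_1$ and $\nu(\ell^{C_0\rho})\sim m_2$. By \eqref{eq.growth} we have $\max\{m_1,m_2\}\sim m$, and by symmetry we may assume $m_1\leq m_2$. The pairs covered by $\T$ then contribute
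\begin{equation}\label{eq.contrib}
\lesssim\rho^{-t}|\T|m_1m_2^2
\end{equation}
to the integral.

Fix $q\in Y$ and an arc of length $r\geq\rho$. Consider the lines of $\T$ which pass within $C_0\rho$ of $q$ and have direction in this arc. Their $C_0\rho$-neighbourhoods have bounded overlap on $X$, because $X$ is far from $q$. On $X$ they are all contained in the $O(r)$-neighbourhood of any one of these lines. So by \eqref{eq.growth} there are $\lesssim(r/\rho)^tm_2/m_1$ such lines.

We may therefore apply Lemma \ref{lem.rich} to $Y$, at scale $\rho$, with $K\sim m_2/m_1$. With our normalisation of $\nu$ it reads
\[
|\T|m_2^3\les(m_2/m_1)\rho^t.
\]
Hence \eqref{eq.contrib} is $\les1$, which proves \eqref{eq.h}.
\end{proof}

\subsection{Radial projections and right angles}
\begin{proof}[Proof of Proposition \ref{prop.radial}]
Tile the plane by squares of side $\rho/10$. Call $Q,Q'$ partners if some $p\in Q$ and $q\in Q'$ satisfy $\rho/2<|q-p|\leq\rho$. Each square has $O(1)$ partners. Partners are at distance at least $\rho/5$ and lie in a ball of diameter $2\rho$.

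Dilate a pair of partners by $1/(2\rho)$. Since $t\leq s$ and $\rho\De\gtrsim\de$, the sets $X\cap Q$ and $Y\cap Q'$ become admissible at scale $\De$, with
\[
A\sim C_X(E)(\rho/\de)^s,\qquad B\sim C_Y(E)(\rho/\de)^s.
\]
After the dilation, if $\dir(p,q)$ and $\dir(p,q')$ lie in the same arc $I$, then $q'\in\ell_{pq}^\De$. So Lemma \ref{lem.triples} gives
\[
\sum_{p,I}n(p,I)^2\les(\rho/\de)^{2s}\De^tC_X(E)^{2/3}C_Y(E)^{4/3}\sum_{Q,Q'}|X\cap Q|^{1/3}|Y\cap Q'|^{2/3},
\]
where the last sum is over partners. By H\"older's inequality this sum is $\lesssim|X|^{1/3}|Y|^{2/3}\lesssim\de^{-s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.right}]
Let $\rho,\rho'$ be the least numbers of the form $2^j\de$, $j\geq0$, with $|q-p|\leq\rho$ and $|q'-p|\leq\rho'$. There are $\les1$ possibilities, so we may fix them. If $\rho\rho'\leq4\de$, the KT condition bounds the number of triples by a constant times $\de^{-s}(\rho/\de)^s(\rho'/\de)^s\lesssim\de^{-2s}$.

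Otherwise $\rho,\rho'>\de$, and we put $\De=\de/(\rho\rho')$. The direction $\dir(p,q')$ is within $O(\De)$ of the perpendicular to $\dir(p,q)$. Define $n$ as in Proposition \ref{prop.radial} from $(Y,E,\rho)$, and $n'$ from $(Z,E',\rho')$. Each arc $I$ is compatible with $O(1)$ arcs $I'$, and conversely. By Cauchy--Schwarz, the number of triples is
\[
\lesssim\Bigl(\sum_{p,I}n(p,I)^2\Bigr)^{1/2}\Bigl(\sum_{p,I'}n'(p,I')^2\Bigr)^{1/2}.
\]
Proposition \ref{prop.radial} bounds this, in the sense of $\les$, by the stated product of constants times
\[
\de^{-3s}(\rho\rho')^s\De^t=\de^{-a(s)}(\rho\rho')^{s-t}\lesssim\de^{-a(s)}.\qedhere
\]
\end{proof}

We will mostly use the following consequence. Write
\[
D_X(E)=C_X(E)C_X(E^\perp).
\]

\begin{lemma}\label{lem.bilinear}
Let $X,Y$ be $(\de,s)$-KT sets with $\operatorname{dist}(X,Y)\gtrsim1$. Let $E$ be an arc of length $\gtrsim1$ whose middle third contains $\dir(p,q)$ for all $p\in X$ and $q\in Y$. Then
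\[
\En(X,Y)\les\de^{-a(s)}\bigl(D_X(E)D_Y(E)\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $(p_1,p_2,p_3,p_4)\in\cR(X,X,Y,Y)$. The other three vertices leave $O(1)$ choices for $p_3$. For a large constant $C_1$, the quadruples with $|p_2-p_1|\leq C_1\de$ number $O(|X||Y|)=O(\de^{-2s})$. In every other quadruple, $(p_1,p_4,p_2)$ is a $\de$-right angle with $\dir(p_1,p_4)\in E$ and $\dir(p_1,p_2)\in E^\perp$. Proposition \ref{prop.right} with $Z=X$ gives
\[
\En(X,Y)\les\de^{-a(s)}C_X(E)^{1/3}C_Y(E)^{2/3}C_X(E^\perp).
\]
Exchange $X$ and $Y$ and take the geometric mean of the two bounds.
\end{proof}

\section{Proof of Theorems \ref{thm.ps} and \ref{thm.k}}
\subsection{Pre-processing}
A KT set may have large constants $C_X(E)$ in many directions, for instance if it is a union of differently oriented train tracks. We cut it into pieces which, at each scale, are concentrated in at most one direction.

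Let $L$ be a large integer and let $m$ be the least integer with $L^{-m}\leq\de/2$. A \emph{$j$-square} is a half-open square of the grid of side $L^{-j}$. Its \emph{children} are the $(j+1)$-squares it contains. A \emph{strip} in a $j$-square is the set of its children whose centres are within $2L^{-j-1}$ of a given line. The direction of the strip is that of the line.

\begin{lemma}\label{lem.pieces}
Fix $k\geq1$ and $c_1,\e>0$, and let $L$ be large enough in terms of these. Let $E_1,\dots,E_k$ be arcs. Every $(\de,s)$-KT set is a disjoint union of $\lesssim_L\de^{-\e}$ pieces. Each piece $X$ comes with numbers $N_j\geq1$ and $1\leq g_j\leq2\sqrt{N_j}$, for $0\leq j<m$, such that the following hold with $\Gamma(X)=\prod_jg_j$.
\begin{enumerate}[(a)]
\item In each $j$-square at most $N_j$ children meet $X$. Moreover, $\prod_jN_j\lesssim_L\de^{-s-\e}$ and $\Gamma(X)\lesssim_L\de^{-s/2-\e}$.
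\item If $g_j>1$, then these children are covered by at most $2\sqrt{N_j}/g_j$ strips.
\item If the arcs $E_e$, $e\in J$, are at mutual distances at least $c_1$, then
\[
\prod_{e\in J}C_X(E_e)\lesssim_L\de^{-\e}\,\Gamma(X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $\lambda$ denotes a quantity $(\log L)^{O_{k,c_1}(1)}$, which may change from line to line. For $L$ large we have $\lambda^m\lesssim_L\de^{-\e/2}$.

\step{1}{One square}
Let $Y$ be a non-empty set of children of a square, and let $N$ be the power of $2$ with $N\leq|Y|<2N$. Repeatedly remove a strip with direction in $E_1$ which contains as many of the remaining children as possible, until none remain. The numbers of children removed form a non-increasing sequence. Choose a power of $2$, say $n_1$, so that the steps at which this number lies in $[n_1,2n_1)$ remove at least $|Y|/(1+2\log_2L)$ children in total. Keep only these children. They are covered by at most $|Y|/n_1$ strips. They were all present at the first of these steps, so every strip with direction in $E_1$ contains fewer than $2n_1$ of them.

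Repeat this with $E_2,\dots,E_k$. Then discard children until exactly $N'=\lceil N(1+2\log_2L)^{-k}\rceil$ are left, and call the resulting set $Y'$. We have found powers of $2$, $n_1,\dots,n_k$, such that for each $e$:
\begin{itemize}
\item every strip with direction in $E_e$ contains fewer than $2n_e$ elements of $Y'$;
\item $Y'$ is covered by at most $2N/n_e$ strips with direction in $E_e$.
\end{itemize}
Let $g=\max\{1,n_1/\sqrt N,\dots,n_k/\sqrt N\}$. Then $g\leq2\sqrt N$, and if $g>1$, then $Y'$ is covered by at most $2\sqrt N/g$ strips.

Suppose that $E_e$ and $E_{e'}$ are $c_1$-separated. Two strips with directions in these arcs share $O_{c_1}(1)$ children. Hence $N'\lesssim N^2/(n_en_{e'})$, that is, $n_en_{e'}\leq\lambda N$. So, for $J$ as in (c), all but the largest of the numbers $n_e$, $e\in J$, are at most $\lambda\sqrt N$. Thus
\begin{equation}\label{eq.share}
\prod_{e\in J}\max\{1,n_e/\sqrt N\}\leq\lambda g.
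\end{equation}

\step{2}{All scales}
We run the usual uniformisation from fine to coarse scales. Let $S$ be a non-empty $(\de,s)$-KT set. Each occupied $m$-square contains one point. For $j=m-1,\dots,0$ in turn, apply Step 1 to the occupied children of each occupied $j$-square. Then keep only the $j$-squares with the value of $(N,n_1,\dots,n_k)$ that retains the most points. After each stage all occupied $j$-squares contain the same number of points, so each stage keeps a fraction at least $1/\lambda$ of the points. Later stages only delete whole $j$-squares.

We obtain $X\subset S$ with $|X|\geq\lambda^{-m}|S|$, and parameters $N_j,N_j',n_{e,j},g_j$ common to all occupied $j$-squares. Repeating the construction on what is left exhausts $S$ after $O(\lambda^m\log(1/\de))$ pieces. Since $\prod_jN'_j=|X|\lesssim\de^{-s}$ and $N_j'\leq N_j\leq\lambda N_j'$, properties (a) and (b) hold.

\step{3}{Rectangles}
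Let $R$ have sides $\de\leq r\leq w$ and direction in $E_e$. It is enough to consider $w\leq1$. Let $a\leq b$ be the largest integers with $L^{-a}\geq w$ and $L^{-b}\geq r$. Then $R$ meets $O(1)$ $a$-squares. For $a\leq j<b$, the children of a $j$-square which meet $R$ lie in one strip with direction in $E_e$. Therefore
\begin{align*}
|X\cap R|&\lesssim\prod_{a\leq j<b}2n_{e,j}\prod_{j\geq b}N_j'\\
&\leq\lambda^m\prod_j\max\{1,n_{e,j}/\sqrt{N_j}\}\,\Bigl(\prod_{j\geq a}N'_j\prod_{j\geq b}N'_j\Bigr)^{1/2}.
\end{align*}
The two products in brackets count the points of $X$ in an occupied $a$-square and in an occupied $b$-square. By the KT condition, the last factor is $\lesssim_L(\sqrt{rw}/\de)^s$. This gives
\[
C_X(E_e)\lesssim_L\lambda^m\prod_j\max\{1,n_{e,j}/\sqrt{N_j}\},
\]
and (c) follows from \eqref{eq.share}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ps}}
Partition $\R/\pi\Z$ into an even number $k$ of equal arcs of length at most $\kappa$. Apply Lemma \ref{lem.pieces} with $c_1=\pi/k$ and $\e=\min\{\eta,1\}/10$. For a piece $X$, let $\Theta_X$ be the union of the arcs with $C_X(E_e)>\de^{-\eta/4}$, and put $\Theta(p)=\Theta_X$ for $p\in X$.

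The arcs of even index are $c_1$-separated, and so are those of odd index. By (a) and (c), the product of the $C_X(E_e)$ over either class is at most $\de^{-2}$ when $\de$ is small. So $\Theta_X$ consists of at most $16/\eta$ arcs.

Given three pieces $X,Y,Z$, apply Proposition \ref{prop.right} with $E$ the complement of $\Theta_X\cup\Theta_Y$ and $E'$ the complement of $\Theta_X\cup\Theta_Z$. All four constants are at most $\de^{-\eta/4}$. Summing over the triples of pieces gives a total of $\lesssim\de^{-a(s)-\eta/2-4\e}$. This is at most $\de^{-a(s)-\eta}$ for small $\de$. \qed

\subsection{Proof of Theorem \ref{thm.k}}
As $4/k\leq1$, we may split each $S_i$ into parts and add up the resulting integrals. So we may assume that the $S_i$ are non-empty and that their diameters are less than a small constant depending on $c$. The hypothesis on triangles bounds the distances between the sets from below. It also allows us to choose arcs $E_{ij}=E_{ji}$ of length $\gtrsim1$ with two properties. The middle third of $E_{ij}$ contains all directions from $S_i$ to $S_j$, and for each $i$ the arcs $E_{ij}$, $j\neq i$, are $c_1$-separated for some $c_1\gtrsim1$.

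Apply Lemma \ref{lem.pieces} to $S_i$ with the $2(k-1)$ arcs $E_{ij}$ and $E_{ij}^\perp$. At a cost $\de^{-k\e}$, replace each $S_i$ by one of its pieces $X_i$. Use (c) once for the $E_{ij}$ and once for the $E_{ij}^\perp$, and then use (a). We get
\[
\prod_{j\neq i}D_{X_i}(E_{ij})\lesssim\de^{-s-4\e}.
\]
Majorising the ball by a non-negative Schwartz function with Fourier support in $B(0,O(\de))$ gives $\de^3\int_{|x|\leq1/\de}|F_iF_j|^2\lesssim\En(X_i,X_j)$. By H\"older's inequality and Lemma \ref{lem.bilinear},
\begin{align*}
\de^3\int_{|x|\leq1/\de}\prod_i|F_i|^{4/k}&\lesssim\prod_{i<j}\En(X_i,X_j)^{\frac2{k(k-1)}}\\
&\les\de^{-a(s)}\Bigl(\prod_i\prod_{j\neq i}D_{X_i}(E_{ij})\Bigr)^{\frac1{k(k-1)}}
\lesssim\de^{-a(s)-\frac{s+4\e}{k-1}}.
\end{align*}
Take $\e$ small in terms of $\eta$ and $k$. \qed

\section{Proof of Theorems \ref{thm.rect} and \ref{thm.prod}}
\noindent\textit{Proof outline.}
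By \eqref{eq.cs}, rectangles can be counted along their sides or along their diagonals. The two counts involve constants in transverse directions. For a Cartesian product one of the two counts loses nothing. In general, Lemma \ref{lem.pieces} bounds the total loss by a power of $\Gamma$. When $\Gamma$ is large the sets are covered by few strips at many scales, and a direct count is better.

\subsection{Sides and diagonals}\label{sect.local}
Let $S_1,\dots,S_4$ be as in Conjecture \ref{conj.main}, with $\de$ small. Splitting each set into $O_c(1)$ parts, we may assume that their diameters are as small as we wish in terms of $c$. We may also assume that they span at least one approximate rectangle.

The sides of this rectangle have length at least $c$, so each diagonal makes an angle $\gtrsim c$ with each side. Choose arcs of the same length, small in terms of $c$: an arc $E$ centred at the direction of the side from $S_1$ to $S_2$, and arcs $E_1=E_3$ and $E_2=E_4$ centred at the directions of the diagonals. Here $E_i$ corresponds to the diagonal through $S_i$. For each $i$, the four arcs
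\begin{equation}\label{eq.four}
E,\quad E^\perp,\quad E_i,\quad E_i^\perp
\end{equation}
are $c_1$-separated, for some $c_1\gtrsim c$.

If the diameters are small enough, Lemma \ref{lem.bilinear} applies to the pairs $(S_1,S_2)$ and $(S_3,S_4)$ with the arc $E$, and to $(S_i,S_{i+2})$ with the arc $E_i$. Together with \eqref{eq.cs}, this shows that for all subsets $X_i\subset S_i$,
\begin{equation}\label{eq.two}
|\cR(X_1,X_2,X_3,X_4)|\les\de^{-a(s)}\min\Bigl\{\prod_{i=1}^4D_{X_i}(E),\ \prod_{i=1}^4D_{X_i}(E_i)\Bigr\}^{1/4}.
\end{equation}

\subsection{Proof of Theorem \ref{thm.prod}}
Let $R$ be a rectangle with sides $\de\leq r\leq w$ which makes an angle $\gtrsim1$ with both coordinate axes. We claim that $|S_i\cap R|\lesssim(\sqrt{rw}/\de)^s$.

In case (i), cover $R$ by squares $I\times J$ of the grid of side $r$, with $O(1)$ squares in each row and each column. Put $\alpha_I=|A\cap I|$ and $\beta_J=|B\cap J|$. The KT condition for $A\times B$ at scales $r$ and $w$ gives $\alpha_I\beta_J\lesssim(r/\de)^s$ and $\sum\alpha_I\sum\beta_J\lesssim(w/\de)^s$, where the sums are over the intervals which occur. By Cauchy--Schwarz,
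\[
|S_i\cap R|\lesssim(r/\de)^{s/2}\sum_{I\times J}(\alpha_I\beta_J)^{1/2}\lesssim(r/\de)^{s/2}(w/\de)^{s/2}.
\]
In case (ii), $R$ meets $\lesssim(w/\de)^{s_1}$ of the vertical lines over $A$, each in a segment of length $O(r)$. Since $s_1\leq s_2$,
\[
|S_i\cap R|\lesssim(w/\de)^{s_1}(r/\de)^{s_2}\leq(\sqrt{rw}/\de)^s.
\]

If $E$ is at distance at least $c_1/2$ from both axes, then so is $E^\perp$, and the first product in \eqref{eq.two} is $O(1)$. Otherwise each axis is within $c_1/2$ of $E$ or of $E^\perp$. Then all the arcs $E_i$ and $E_i^\perp$ are at distance at least $c_1/2$ from both axes, and the second product is $O(1)$. \qed

\subsection{Counting at one scale}
\begin{lemma}\label{lem.linear}
Let $\Pi_1,\dots,\Pi_4$ be planes through the origin in $\R^3$, such that any three of their unit normals have determinant $\gtrsim1$ in absolute value. Let $A_i\subset\Pi_i$ be finite $1$-separated sets and let $J\subset\{1,2,3,4\}$. Suppose that for $i\in J$ the set $A_i$ lies within $O(1)$ of a line in $\Pi_i$. Then the number $\cN$ of solutions of $|v_1+v_2+v_3+v_4|\lesssim1$ with $v_i\in A_i$ satisfies
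\[
\cN\lesssim\prod_{i\in J}|A_i|^{1/2}\prod_{i\notin J}|A_i|^{3/4}.
\]
\end{lemma}
\begin{proof}
Write $a_i=|A_i|$, and assume that all $a_i\geq1$. Any three variables leave $O(1)$ choices for the fourth. So $\cN$ is at most a constant times the product of any three of the $a_i$. The geometric mean of these four bounds settles the case $J=\varnothing$.

Call a pair $\{i,j\}$ \emph{good} if one of its members, say $i$, is in $J$ and the line near $A_i$ makes an angle $\gtrsim1$ with $\Pi_j$. In that case the other two variables determine $v_i+v_j$ up to $O(1)$. Taking the component normal to $\Pi_j$ determines $v_i$, and then $v_j$, up to $O(1)$. So $\cN\lesssim a_ka_l$, where $\{k,l\}$ is the complementary pair. By the hypothesis on the normals, a line in $\Pi_i$ is nearly parallel to at most one other plane. Hence every $i\in J$ belongs to at least two good pairs.

Suppose that $J=\{1\}$, and that $\{1,3\}$ and $\{1,4\}$ are good. Then
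\[
\cN\lesssim(a_2a_4)^{1/4}(a_2a_3)^{1/4}(a_1a_3a_4)^{1/2}=(a_1a_2)^{1/2}(a_3a_4)^{3/4}.
\]
Suppose now that $|J|\geq2$. If two good pairs are disjoint, then $\cN\lesssim(a_1a_2a_3a_4)^{1/2}$. Otherwise the good pairs form a graph in which any two edges meet and at least two vertices have degree at least $2$. This graph is a triangle, and it contains $J$. If its vertices are $1,2,3$, then
\[
\cN\lesssim(a_1a_2a_3)^{1/4}\prod_{i=1}^3(a_ia_4)^{1/4}=(a_1a_2a_3)^{1/2}a_4^{3/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.rect}}
Fix $\e>0$.

\step{1}{Setup}
We keep the reductions of Section \ref{sect.local}. Apply Lemma \ref{lem.pieces} to each $S_i$, with the arcs \eqref{eq.four} and a common large $L$. At a cost $\de^{-4\e}$, it is enough to bound $\cR=\cR(X_1,X_2,X_3,X_4)$ for one piece $X_i$ of each $S_i$. Write $N_{i,j}$ and $g_{i,j}$ for the parameters of $X_i$, and put
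\[
\Gamma=\prod_{i=1}^4\Gamma(X_i).
\]

\step{2}{The bound for small $\Gamma$}
By Lemma \ref{lem.pieces}(c), $D_{X_i}(E)D_{X_i}(E_i)\lesssim_L\de^{-\e}\Gamma(X_i)$. Bounding the minimum in \eqref{eq.two} by the geometric mean, we get
\begin{equation}\label{eq.small}
|\cR|\lesssim_L\de^{-a(s)-O(\e)}\,\Gamma^{1/8}.
\end{equation}

\step{3}{The bound for large $\Gamma$}
Call a quadruple of $j$-squares \emph{occupied} if its product contains an element of $\cR$. Let $j\geq1$ be such that $h=L^{-j-1}\geq\de$. We claim that each occupied quadruple of $j$-squares contains at most
\begin{equation}\label{eq.branch}
C_2\prod_{i=1}^4N_{i,j}^{3/4}g_{i,j}^{-1/2}
\end{equation}
occupied quadruples of $(j+1)$-squares, where $C_2$ does not depend on $L$.

To see this, fix $(u_1,\dots,u_4)\in\cR$ in the given quadruple. Write the centres of those children of the $i$-th square which meet $X_i$ as $u_i+hz$, where $|z|\lesssim L$. Since $h^2L^2\leq h$, every point $p$ of such a child satisfies
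\[
\Phi(p)=\Phi(u_i)+h\,(z,2u_i\cdot z)+O(h).
\]
Let $A_i$ be the set of the vectors $(-1)^i(z,2u_i\cdot z)$. It is $1$-separated, has at most $N_{i,j}$ elements, and lies in the plane $\Pi_i$ with normal $(2u_i,-1)$. Any three of the $u_i$ span a triangle of area $\gtrsim c^2$, so these planes satisfy the hypothesis of Lemma \ref{lem.linear}. By \eqref{eq.lift}, each occupied quadruple of children gives a distinct solution of $|v_1+\dots+v_4|\lesssim1$ with $v_i\in A_i$.

Let $J=\{i:g_{i,j}>1\}$. For $i\in J$, Lemma \ref{lem.pieces}(b) splits $A_i$ into at most $2\sqrt{N_{i,j}}/g_{i,j}$ parts $A$, each within $O(1)$ of a line in $\Pi_i$. By Cauchy--Schwarz,
\[
\sum_A|A|^{1/2}\lesssim N_{i,j}^{3/4}g_{i,j}^{-1/2}.
\]
Applying Lemma \ref{lem.linear} to each choice of parts and summing gives \eqref{eq.branch}.

We have excluded at most three values of $j\in[0,m)$, and for these we use the trivial bound $L^8$. Note that $N_{i,j}^{3/4}g_{i,j}^{-1/2}\gtrsim1$ for every $j$. A quadruple of $m$-squares contains at most one element of $\cR$, and $C_2^m\lesssim_L\de^{-\e}$ if $L$ is large. Multiplying over $j$ and using Lemma \ref{lem.pieces}(a), we obtain
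\begin{equation}\label{eq.large}
|\cR|\lesssim_L\de^{-3s-O(\e)}\,\Gamma^{-1/2}.
\end{equation}

\step{4}{Conclusion}
Take the geometric mean of \eqref{eq.small} and \eqref{eq.large} with weights $4/5$ and $1/5$. The powers of $\Gamma$ cancel. Since $3s=a(s)+t$, we are left with
\[
|\cR|\lesssim_L\de^{-a(s)-t/5-O(\e)}.
\]
As $L$ does not depend on $\de$, the theorem follows on taking $\e$ small in terms of $\eta$. \qed

\section{Examples}\label{sect.ex}
\subsection{Many right angles}
Let $n$ be a large integer and $\de=n^{-3}$. Let $i,j,k$ range over the integers in $[0,n/10)$, and $l,l'$ over those in $[0,n^2)$. Put $\alpha=1-i/n$, $\beta=1-j/n$, and
\[
p=\Bigl(\frac in+k\de\beta,\ \frac jn-k\de\alpha\Bigr),\qquad q=\Bigl(1+l\de,\ \frac jn\Bigr),\qquad q'=\Bigl(\frac in,\ 1+l'\de\Bigr).
\]
Let $X,Y,Z$ be the sets of all such $p,q,q'$ respectively. They are at mutual distances $\gtrsim1$, and a fixed similarity moves them into the unit square.

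Each of $Y$ and $Z$ consists of $\sim n$ parallel segments of length $1/n$, spaced $1/n$ apart, so it is $(\de,1)$-KT. The set $X$ consists of $\sim n$ collinear $\de$-separated points near each vertex of a grid of side $1/n$. A ball of radius $r\leq1/n$ contains $\lesssim r/\de$ of them. For $1/n\leq r\leq1$ it contains $\lesssim(rn)^2n\leq r/\de$. So $X$ is $(\de,1)$-KT as well.

For every choice of $(i,j,k,l,l')$,
\[
(q-p)\cdot(q'-p)=k\de\bigl(\alpha l'\de-\beta l\de+k\de(\alpha^2+\beta^2)\bigr)=O(n^{-2}\cdot n^{-1})=O(\de).
\]
Thus $X\times Y\times Z$ contains $\gtrsim n^7=\de^{-7/3}$ $\de$-right angles. Their legs are all nearly parallel to the axes, in agreement with Theorem \ref{thm.ps}. In particular, Theorem \ref{thm.rect} cannot be proved by forgetting one vertex and applying a bound valid for all separated triples of KT sets.

\subsection{Sharpness of Theorem \ref{thm.ps}}
For $s\leq1$, let $S$ be the grid $\de^{s/2}\Z^2$ in the unit square. Rotating $q$ about $p$ by $\pi/2$ gives $\gtrsim\de^{-2s}$ right angles, and each pair of points is a leg of $O(1)$ of them.

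For $s>1$, let $S$ be the grid $\de^{s-1}\Z\times\de\Z$ in the unit square. Consider the $\de$-right angles whose legs have length $\gtrsim1$ and make angles $\gtrsim1$ with both axes. There are $\gtrsim\de^{1-3s}$ of them, and each pair of points is a leg of $O(\de^{1-s})$ of them.

In both cases $S$ is equidistributed at every fixed scale. So, whichever arcs are chosen, the pairs with $\dir(p,q)\in\Theta(p)$ form a fraction $O(\kappa/\eta)$ of $S^2$ when $\de$ is small. If $\kappa/\eta$ is small, then $\gtrsim\de^{-a(s)}$ right angles survive.

\end{document}
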